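\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\allowdisplaybreaks

\begin{document}
\title[Convergence of a quantum lattice Boltzmann scheme]
{A short proof of the convergence of a quantum lattice Boltzmann scheme for the nonlinear Dirac equation in $1+1$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of N.~Li, J.~Zhang and Y.~Zhang: if the initial data of the quantum lattice Boltzmann scheme for the Thirring and Gross-Neveu equations converge in $L^2$, then its solutions converge in $L^2$ to the strong solution, uniformly on bounded time intervals. A rescaling gives the estimates for a single collision. An explicit weight then shows that the scheme is Lipschitz stable on every ball of $L^2$, uniformly in the mesh size, and the theorem follows from the case of smooth data by density. The proof needs no Glimm type functional, no smallness condition and no compactness of the set of solutions. It does not use the $L^2$ well-posedness of the equation.
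\end{abstract}
\maketitle

\section{Introduction}\label{section-intro}

We consider the Cauchy problem for the cubic Dirac system
\begin{equation}\label{eq-dirac}
\left\{\begin{array}{l}
u_t+u_x=imv+i\alpha|v|^2u+i\beta G(u,v)v,\\[2pt]
v_t-v_x=imu+i\alpha|u|^2v+i\beta G(u,v)u,
\end{array}\right.
\end{equation}
\begin{equation}\label{eq-data}
(u,v)|_{t=0}=\psi_0=(u_0,v_0)\in L^2(\R).
\end{equation}
The unknown $\psi=(u,v)$ takes values in $\C^2$, the constants $m,\alpha,\beta$ are real, and $G(u,v)=\overline{u}v+u\overline{v}$. The case $\beta=0$ is the Thirring model \cite{thirring}, and the case $\alpha=0$ is the Gross-Neveu model \cite{gross-neveu}. Regarding pairs as column vectors, we write the right side of (\ref{eq-dirac}) as $iH_m(\psi)\psi$, with the Hermitian matrix
\[
H_m(\psi)=\begin{pmatrix}\alpha|v|^2& m+\beta G(u,v)\\ m+\beta G(u,v)&\alpha|u|^2\end{pmatrix}.
\]
For these models, global solutions with regular data were obtained by Delgado \cite{delgado} and Huh \cite{huh}. The $L^2$ theory is due to Candy \cite{candy}, Huh and Moon \cite{huh-moon}, and Zhang and Zhao \cite{zhang-zhao}; see also Selberg \cite{selberg}.

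The quantum lattice Boltzmann (QLB) scheme goes back to Succi and Benzi \cite{succi-benzi} and, for nonlinear Dirac equations, to Palpacelli, Romatschke and Succi \cite{prs}. Let $h\in(0,1)$ be the mesh size. The \emph{collision} sends $\psi=(u,v)\in\C^2$ to the solution $\widehat\psi=(\widehat u,\widehat v)$ of
\begin{equation}\label{eq-collision}
\widehat\psi-\psi=\frac{ih}{2}H_m(\psi)(\widehat\psi+\psi).
\end{equation}
The scheme applies it to each lattice value $\psi^k_n=(u^k_n,v^k_n)$ and moves the two components in opposite directions:
\begin{equation}\label{eq-scheme}
(u^{k+1}_{n+1},v^{k+1}_{n-1})=\widehat{\psi^k_n},\qquad n\in\Z,\quad k\ge0.
\end{equation}
We identify $\psi^k=(\psi^k_n)_{n\in\Z}$ with the step function equal to $\psi^k_n$ on $[nh,(n+1)h)$, and put $\psi^{(h)}(\cdot,t)=\psi^k$ for $kh\le t<(k+1)h$. The norm of $L^2(\R;\C^2)$ is denoted by $\|\cdot\|$. Thus $\|\psi^k\|^2=h\sum_n|\psi^k_n|^2$. We also write
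\[
\|\psi\|_T=\sup_{0\le t\le T}\|\psi(\cdot,t)\|
\]
for the norm of $C([0,T];L^2(\R))$, extended to functions with jumps in time.

Our purpose is to give a simple proof of the following theorem of Li, Zhang and Zhang \cite[Theorem 1.1]{lzz}.

\begin{theorem}\label{thm-main}
Let $\psi_0\in L^2(\R)$. For $h\in(0,1)$ let $\psi_0^{(h)}\in L^2(\R)$ be constant on each interval $[nh,(n+1)h)$, and suppose that $\|\psi^{(h)}_0-\psi_0\|\to0$ as $h\to0+$. Then for each $h\in(0,1)$ the scheme (\ref{eq-collision})--(\ref{eq-scheme}) has exactly one global solution $\psi^{(h)}$ with data $\psi_0^{(h)}$, the problem (\ref{eq-dirac})--(\ref{eq-data}) has exactly one strong solution $\psi_*$, and
\begin{equation}\label{eq-main}
\lim_{h\to0+}\|\psi^{(h)}-\psi_*\|_T=0\qquad\mbox{for every } T>0.
\end{equation}
\end{theorem}

Strong solutions are understood as in \cite{lzz}.

\begin{definition}\label{def-strong}
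A function $\psi\in C([0,\infty);L^2(\R))$ is a strong solution of (\ref{eq-dirac})--(\ref{eq-data}) if (\ref{eq-dirac}) has smooth solutions $\phi_{(j)}$ on $\R\times[0,\infty)$ with $\phi_{(j)}(\cdot,0)\to\psi_0$ in $L^2(\R)$ and $\phi_{(j)}\to\psi$ in $L^2(\R\times[0,T])$ for every $T>0$.
\end{definition}

The scheme (\ref{eq-collision})--(\ref{eq-scheme}) is exactly \cite[(1.6)]{lzz}. The potential printed in \cite{lzz} is $\alpha|u|^2|v|^2+\beta G^2$, which would put $2\beta$ in the equation against $\beta$ in the scheme. The two coefficients must agree for the scheme to be consistent, so (\ref{eq-dirac}) is written for the potential $\alpha|u|^2|v|^2+\frac{\beta}{2}G^2$. As $\beta$ is arbitrary, the class of equations is the same.

The difficulty in Theorem \ref{thm-main} is to control the cubic terms by the $L^2$ norm alone. In \cite{lzz} this is done with functionals of Bony and Glimm type, following \cite{zhang-zhao}. They give stability on triangles that carry a small charge. The strip is then cut into such triangles, the set of numerical solutions is shown to be relatively compact, and the limits are identified through an inhomogeneous scheme. Li, Zhang and Zhao \cite{lzzhao} recently treated a time-splitting scheme along the same lines. For data in $H^{s+1}$ with $s\ge1$, the convergence of related nonlinear quantum walks was proved by Maeda and Suzuki \cite{maeda-suzuki}.

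We replace these steps by one weighted estimate, which is easiest to describe in the continuum. Suppose that two solutions both satisfy
\begin{equation}\label{eq-majorant}
|u(x,t)|\le f(x-t),\qquad |v(x,t)|\le f(x+t)
\end{equation}
with $f\ge1$. For some constant $K$, their difference $(U,V)$ obeys
\[
(\partial_t+\partial_x)|U|^2+(\partial_t-\partial_x)|V|^2\le 2K\big(f(x+t)^2|U|^2+f(x-t)^2|V|^2\big).
\]
The single function $w=\exp\big(-K\int_{x-t}^{x+t}f^2\big)$ is an integrating factor for both terms. Hence $\int w(|U|^2+|V|^2)\,dx$ does not increase, however large the solutions are. We shall see that this argument works on the lattice as well.

Several ingredients are taken from earlier work, although we prove them here. Lemmas \ref{lemma-conservation} and \ref{lemma-pointwise} correspond to \cite[Lemmas 2.1--2.3]{lzz}. The second is a discrete form of Huh's refinement \cite{huh} of Delgado's estimate \cite{delgado}. Majorants as in (\ref{eq-majorant}) are built into the function spaces of \cite{selberg}. Exponential weights are a standard form of Gronwall's argument, see for instance \cite{bielecki}, and the passage from stability to convergence by density is that of Lax and Richtmyer \cite{lax-richtmyer}. What we add is the choice of weight in Proposition \ref{prop-stability} and the treatment of the implicit collision in Lemma \ref{lemma-collision}. The rescaling used there reflects the well-known conformal invariance of the massless equations. The only result on (\ref{eq-dirac}) that we quote is the classical local theory of smooth solutions, stated in section \ref{section-convergence}.

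Section \ref{section-estimates} contains the collision estimates and the pointwise bound. Section \ref{section-stability} gives the stability of the scheme in $L^2$. In section \ref{section-convergence} we treat smooth data and deduce Theorem \ref{thm-main}. All constants may depend on $m,\alpha,\beta$, and none depends on $h$.

\section{Estimates on the QLB scheme}\label{section-estimates}

\subsection{Estimates on a single collision}

\begin{lemma}\label{lemma-conservation}
For every $\psi\in\C^2$ the equation (\ref{eq-collision}) has a unique solution, and $|\widehat\psi|=|\psi|$. Hence every $\psi^0\in L^2(\R)$ generates a unique global solution of the scheme, and $\|\psi^k\|=\|\psi^0\|$ for all $k$.
\end{lemma}
{\it Proof.} Since $H=H_m(\psi)$ is Hermitian, $I-\frac{ih}2H$ is invertible and the matrix $(I-\frac{ih}2H)^{-1}(I+\frac{ih}2H)$, which takes $\psi$ to $\widehat\psi$, is unitary. The shifts in (\ref{eq-scheme}) preserve the $L^2$ norm. $\Box$

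\medskip
For two states $\psi,\widetilde\psi\in\C^2$, let $(U,V)=\widetilde\psi-\psi$, and let $(\widehat U,\widehat V)$ be their difference after the collision.

\begin{lemma}\label{lemma-collision}
For every $B>0$ there is a constant $K=K(B)>0$ with the following property. Let $a,b\ge1$ and $ha^2,hb^2\le B$, and let $\psi$ and $\widetilde\psi$ belong to $\{(u,v):|u|\le a,\ |v|\le b\}$. Then
\begin{equation}\label{eq-size}
|\widehat u-u|\le Khab^2,\qquad|\widehat v-v|\le Kha^2b
\end{equation}
and
\begin{equation}\label{eq-difference}
|\widehat U|^2+|\widehat V|^2\le e^{Khb^2}|U|^2+e^{Kha^2}|V|^2.
\end{equation}
\end{lemma}
{\it Proof.} In the variables
\[
z=\Big(\frac ua,\frac vb\Big),\quad
Z=\Big(\frac{\widehat u-u}{hab^2},\frac{\widehat v-v}{ha^2b}\Big),\quad
\mu=\frac m{ab},\quad
\Lambda=\begin{pmatrix}hb^2&0\\0&ha^2\end{pmatrix},
\]
the equation (\ref{eq-collision}), with its rows divided by $hab^2$ and $ha^2b$, reads
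\[
\Big(I-\frac i2H_\mu(z)\Lambda\Big)Z=iH_\mu(z)z.
\]
Let $(z,\mu,\Lambda)$ range over the compact convex set where $|z_1|,|z_2|\le1$, $|\mu|\le|m|$, and $\Lambda$ is diagonal with entries in $[0,B]$. The determinant of the system equals $\det\big(I-\frac i2\Lambda^{1/2}H_\mu(z)\Lambda^{1/2}\big)$. It never vanishes, because $\Lambda^{1/2}H_\mu(z)\Lambda^{1/2}$ is Hermitian. By Cramer's rule, $Z$ is a smooth function on this set. So there is $C=C(B)$ such that $|Z|\le C$ and $Z$ is $C$-Lipschitz in $z$.

The bound on $Z$ gives (\ref{eq-size}) for any $K\ge C$. Put $D=b|U|+a|V|$. The two values of $z$ differ by at most $D/(ab)$, so the Lipschitz bound gives
\[
|\widehat U|\le|U|+ChbD,\qquad|\widehat V|\le|V|+ChaD.
\]
Squaring and adding, we obtain
\[
|\widehat U|^2+|\widehat V|^2\le|U|^2+|V|^2+2(C+C^2B)hD^2.
\]
As $D^2\le2b^2|U|^2+2a^2|V|^2$, (\ref{eq-difference}) holds with $K=4(C+C^2B)$. $\Box$

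\subsection{Pointwise estimates along the characteristics}

The first half of Lemma \ref{lemma-collision} yields the majorants (\ref{eq-majorant}).

\begin{lemma}\label{lemma-pointwise}
For $M,T>0$ there is a constant $A=A(M,T)\ge1$ such that every solution of the scheme with $\|\psi^0\|\le M$ satisfies
\[
|u^k_n|\le A(1+|u^0_{n-k}|),\qquad|v^k_n|\le A(1+|v^0_{n+k}|)
\]
for $n\in\Z$ and $0\le kh\le T$.
\end{lemma}
{\it Proof.} Let $q^k_n=|u^k_n|^2+\sum_{l<n}|\psi^k_l|^2$. By Lemma \ref{lemma-conservation}, $0\le hq^k_n\le M^2$ and
\[
q^{k+1}_{n+1}\ge\sum_{l\le n}\big(|u^{k+1}_{l+1}|^2+|v^{k+1}_{l-1}|^2\big)=\sum_{l\le n}|\psi^k_l|^2=q^k_n+|v^k_n|^2.
\]
Summation along a characteristic gives
\begin{equation}\label{eq-flux}
h\sum_{j\ge0}|v^j_{l+j}|^2\le M^2\qquad\mbox{for all } l\in\Z.
\end{equation}
Now use (\ref{eq-size}) with $a=1+|u^k_n|$, $b=1+|v^k_n|$ and $B=2+2M^2$:
\[
1+|u^{k+1}_{n+1}|\le a(1+Khb^2)\le(1+|u^k_n|)\exp\big(2Kh(1+|v^k_n|^2)\big).
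\]
Iterating this inequality and using (\ref{eq-flux}), we get the bound for $u$ with $A=e^{2K(T+M^2)}$. The bound for $v$ follows, since the scheme is invariant under $(u^k_n,v^k_n)\mapsto(v^k_{-n},u^k_{-n})$. $\Box$

\section{$L^2$-stability of the QLB scheme}\label{section-stability}

We now insert these majorants into the second half of Lemma \ref{lemma-collision}.

\begin{proposition}\label{prop-stability}
For $M,T>0$ there is a constant $L=L(M,T)$ such that any two solutions of the scheme with $\|\psi^0\|,\|\widetilde\psi^0\|\le M$ satisfy
\[
\|\widetilde\psi^k-\psi^k\|\le L\|\widetilde\psi^0-\psi^0\|\qquad\mbox{for }0\le kh\le T.
\]
\end{proposition}
{\it Proof.} Let $(U^k_n,V^k_n)=\widetilde\psi^k_n-\psi^k_n$ and $f_l=A(1+|\psi^0_l|+|\widetilde\psi^0_l|)$, with $A$ from Lemma \ref{lemma-pointwise}. For $0\le kh\le T$ we have
\begin{equation}\label{eq-B}
h\sum_{l=n-k}^{n+k}f_l^2\le B:=3A^2(2T+1+2M^2).
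\end{equation}
By Lemma \ref{lemma-pointwise} and (\ref{eq-B}), Lemma \ref{lemma-collision} applies to $\psi^k_n$ and $\widetilde\psi^k_n$ with $a=f_{n-k}$ and $b=f_{n+k}$. With $K=K(B)$, define the weight
\[
w(n,k)=\exp\Big(-Kh\sum_{l=n-k}^{n+k}f_l^2\Big),\qquad w(n,-1)=1.
\]
The sum for $w(n,k)$ contains all the terms of the sum for $w(n-1,k-1)$ and, in addition, $f_{n+k}^2=b^2$. It also contains all those for $w(n+1,k-1)$ and, in addition, $f_{n-k}^2=a^2$. Therefore
\[
w(n,k)e^{Khb^2}\le w(n-1,k-1),\qquad w(n,k)e^{Kha^2}\le w(n+1,k-1),
\]
and (\ref{eq-difference}) gives
\begin{multline*}
w(n,k)\big(|U^{k+1}_{n+1}|^2+|V^{k+1}_{n-1}|^2\big)\\
\le w(n-1,k-1)|U^k_n|^2+w(n+1,k-1)|V^k_n|^2.
\end{multline*}
After summation over $n$ this says that $E_{k+1}\le E_k$, where
\[
E_k=h\sum_{n\in\Z}w(n,k-1)\big(|U^k_{n+1}|^2+|V^k_{n-1}|^2\big).
\]
By (\ref{eq-B}) the weights are at least $e^{-KB}$, so
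\[
e^{-KB}\|\widetilde\psi^k-\psi^k\|^2\le E_k\le E_0=\|\widetilde\psi^0-\psi^0\|^2.
\]
Thus we may take $L=e^{KB/2}$. $\Box$

\section{Smooth data and proof of the main result}\label{section-convergence}

We use two classical facts on semilinear hyperbolic systems with smooth right side, which come from Picard iteration along the characteristics; see \cite[Chapter 3]{bressan} and \cite[Chapter 6]{rauch}.
\begin{itemize}
\item[(a)] For data in $C_c^\infty(\R)$, the system (\ref{eq-dirac}) has a smooth solution on a strip $\R\times[0,T^*)$, $0<T^*\le\infty$, which is unbounded if $T^*<\infty$.
\item[(b)] Two smooth solutions that agree on $[x_1,x_2]$ at $t=0$ agree for $x_1+t\le x\le x_2-t$, as long as both exist.
\end{itemize}
By (b) and comparison with the zero solution, the solution in (a) has compact support in $\R\times[0,T]$ for each $T<T^*$.

\begin{lemma}\label{lemma-smooth}
Let $\phi$ be the solution in (a), and let $\widetilde\psi^{(h)}$ be the solution of the scheme with $\widetilde\psi^0_n=\phi(nh,0)$. Then $T^*=\infty$, and $\|\widetilde\psi^{(h)}-\phi\|_T=O(h)$ for every $T>0$.
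\end{lemma}
{\it Proof.} Fix $T<T^*$. In this proof the constants may depend on $\phi$ and $T$. Put $\phi^k_n=\phi(nh,kh)$, and let $S$ denote one step of the scheme. By Lemma \ref{lemma-pointwise} there is $R\ge1$, independent of $h$, with $|\widetilde\psi^k_n|,|\phi^k_n|\le R$ for $kh\le T$. We use Lemma \ref{lemma-collision} with $a=b=R$ and $B=R^2$.

Let $(k+1)h\le T$. Inserting (\ref{eq-size}) into the right side of (\ref{eq-collision}), we get
\[
\widehat{\phi^k_n}=\phi^k_n+ihH_m(\phi^k_n)\phi^k_n+O(h^2).
\]
By (\ref{eq-dirac}) and Taylor's formula, the pair formed by the first component of $\phi^{k+1}_{n+1}$ and the second component of $\phi^{k+1}_{n-1}$ has the same expansion. Both pairs vanish for all but $O(1/h)$ indices $n$, so $\|S\phi^k-\phi^{k+1}\|\le Ch^2$. Together with (\ref{eq-difference}) this gives
\[
\|\widetilde\psi^{k+1}-\phi^{k+1}\|\le\|S\widetilde\psi^k-S\phi^k\|+Ch^2\le e^{Ch}\|\widetilde\psi^k-\phi^k\|+Ch^2.
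\]
As $\widetilde\psi^0=\phi^0$, it follows that $\|\widetilde\psi^k-\phi^k\|\le CTe^{CT}h$ for $kh\le T$. Moreover $\|\phi^k-\phi(\cdot,t)\|=O(h)$ uniformly for $t\le T$ and $k=\lfloor t/h\rfloor$. Hence $\|\widetilde\psi^{(h)}-\phi\|_T=O(h)$.

If $T^*$ were finite, Lemma \ref{lemma-pointwise} would bound $|\widetilde\psi^{(h)}|$ on $\R\times[0,T^*]$ uniformly in $h$. The limit $\phi$ would obey the same bound on $\R\times[0,T^*)$, contrary to (a). $\Box$

\medskip
{\bf Proof of Theorem \ref{thm-main}.} The scheme is uniquely solvable by Lemma \ref{lemma-conservation}. Let $T>0$, $M=\|\psi_0\|+1$ and $L=L(M,T)$.

Let $\phi$ and $\widetilde\psi^{(h)}$ be as in Lemma \ref{lemma-smooth}, with $\|\phi(\cdot,0)\|<M$. For small $h$ the data of $\psi^{(h)}$ and $\widetilde\psi^{(h)}$ have norm at most $M$, and Proposition \ref{prop-stability} gives
\[
\|\psi^{(h)}-\phi\|_T\le L\|\psi^{(h)}_0-\widetilde\psi^{(h)}(\cdot,0)\|+\|\widetilde\psi^{(h)}-\phi\|_T.
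\]
By Lemma \ref{lemma-smooth}, therefore,
\begin{equation}\label{eq-limsup}
\limsup_{h\to0+}\|\psi^{(h)}-\phi\|_T\le L\|\psi_0-\phi(\cdot,0)\|.
\end{equation}
Take solutions $\phi_{(j)}$ with data in $C_c^\infty(\R)$ such that the numbers $\varepsilon_j=\|\psi_0-\phi_{(j)}(\cdot,0)\|$ are less than $1$ and tend to $0$. By (\ref{eq-limsup}) and the triangle inequality, $\|\phi_{(j)}-\phi_{(l)}\|_T\le L(\varepsilon_j+\varepsilon_l)$. So the $\phi_{(j)}$ converge in $C([0,T];L^2(\R))$ for every $T$, and their limit $\psi_*$ is a strong solution. Taking $\phi=\phi_{(j)}$ in (\ref{eq-limsup}) and letting $j\to\infty$, we obtain (\ref{eq-main}).

It remains to see that there is no other strong solution. By (\ref{eq-main}), the inequality (\ref{eq-limsup}) now reads
\begin{equation}\label{eq-unique}
\|\psi_*-\phi\|_T\le L\|\psi_0-\phi(\cdot,0)\|.
\end{equation}
This extends to every smooth solution $\phi$ on $\R\times[0,\infty)$ with $\|\phi(\cdot,0)\|<M$, whatever its support. Indeed, let $\chi_r\in C_c^\infty(\R)$ satisfy $0\le\chi_r\le1$ and $\chi_r=1$ on $[-r,r]$. By (b), the solution with data $\chi_r\phi(\cdot,0)$ equals $\phi$ for $|x|\le r-T$ and $0\le t\le T$. We apply (\ref{eq-unique}) to that solution and let $r\to\infty$. Consequently every sequence as in Definition \ref{def-strong} converges to $\psi_*$, and $\psi_*$ is the only strong solution. $\Box$

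\end{document}
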